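\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\iprod}[2]{\left\langle#1,#2\right\rangle}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\bd}{\mathrm{bd}}

\title{Approximating the average of matrices: the logarithm from the pigeonhole principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If the identity operator $I$ on $\mathbb{R}^d$ is a convex combination of positive semi-definite matrices of norm $O(\gamma)$, then it is close to the average of $O(\gamma\ln d)$ of them. Ivanov, Nasz\'odi and Polyanskii proved that the logarithm is necessary, however the matrices are selected.

First, we give a short proof of their theorem, with a better constant and a wider range of parameters. It rests on one fact: among $2t-1$ matrices, either $t$ are selected or $t$ are not.

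Next, we obtain their stability version of Rudelson's theorem, under a weaker hypothesis, by applying Rudelson's inequality once in dimension $2d+1$.
\end{abstract}

\maketitle

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$. The size $|\sigma|$ of a multiset $\sigma$, and any sum over $\sigma$, take multiplicities into account. The Euclidean norm of a vector $x$ is $|x|$, the Euclidean unit ball of $\R^d$ is $B_2^d$, and the operator norm of a matrix $A$ is $\norm{A}$. The \emph{diad} $u\otimes v$ is the operator $x\mapsto\iprod{u}{x}v$.

Suppose that the identity $I$ is a convex combination of positive semi-definite $d\times d$ matrices $Q_1,\ldots,Q_n$ of norm at most $\gamma$. How small can a multiset $\sigma$ be, if $\frac{1}{|\sigma|}\sum_{i\in\sigma}Q_i$ is to be within $\varepsilon$ of $I$? For matrices of rank one, Rudelson \cite{Ru99} showed that a random sample of size $O(\gamma\varepsilon^{-2}\ln d)$ suffices. The same bound holds in any rank, see \cite{Ol10,Tr15}, and Ivanov \cite{Iv26} recently achieved it by a greedy selection.

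In rank one, a careful selection does better than a random one. Following the work of Batson, Spielman and Srivastava \cite{BSS14} and of Marcus, Spielman and Srivastava \cite{MSS15}, Friedland and Youssef \cite{FY17} removed the logarithm for John decompositions of the identity. The main result of Ivanov, Nasz\'odi and Polyanskii \cite[Theorem~1.2]{INP20} is that no such improvement is possible when the rank is unrestricted. Our purpose is to give a simpler proof of it, in the following form.

\begin{thm}\label{thm:log}
Let $d$ be a positive integer, $\gamma\geq1$ and $0<\varepsilon<1$. Then there are positive definite $d\times d$ matrices $Q_1,\ldots,Q_n$, each of norm at most $1+\gamma\leq2\gamma$, such that $I\in\conv\{Q_1,\ldots,Q_n\}$, and
\[
\norm{\frac{1}{|\sigma|}\sum_{i\in\sigma}Q_i-I}\geq\varepsilon
\]
for every non-empty multi-subset $\sigma$ of $[n]$ with $|\sigma|\leq\dfrac{\gamma\log_2d}{4\varepsilon}$.
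\end{thm}

The statement in \cite{INP20} assumes $d\geq8$ and $\varepsilon<1/16$, and covers $|\sigma|\leq\gamma\lfloor\log_2d\rfloor/(96\varepsilon)$, so it is contained in Theorem~\ref{thm:log}.

The original proof is the only one known to us. It constructs a badly approximable point in $\ell_1^t$, and transfers it to diagonal matrices by an isometric embedding. The matrices are then multiplied by $\gamma$, and the zero matrix is added to bring $I$ back into the convex hull. This calls for a trace estimate on the multiplicity of the zero matrix in $\sigma$. The argument also makes preliminary reductions on $d$ and on $|\sigma|$. From that proof we keep the use of diagonal matrices, and the observation that a non-zero multiplicity is at least one. None of the other steps is needed. Our matrices have only two diagonal values, $1-\varepsilon$ and $1+\gamma$, and the pigeonhole principle points to a single entry where the approximation fails.

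The set system behind our example is classical. Erd\H{o}s and Hajnal \cite{EH61} noted that the $t$-element subsets of a $(2t-1)$-element set form a hypergraph that is not two-colorable. Incidence matrices of all subsets of a given size have also been used to show that nearly optimal strategies in matrix games need logarithmic support, see Alth\"ofer \cite{Al94} and Feder, Nazerzadeh and Saberi \cite{FNS07}. For random games, Klein and Young \cite{KY15} proved a support bound which, in our notation, is of order $\min\{\gamma\varepsilon^{-2}\ln d,\,d^{1/2-\delta}\}$ for fixed $\delta\in(0,1/2)$. Its dependence on $\varepsilon$ is better than that of Theorem~\ref{thm:log} when $d$ is large. However, it stops growing at a power of $d$, whereas Theorem~\ref{thm:log} allows $\gamma/\varepsilon$ to be arbitrarily large in every dimension.

The second topic of \cite{INP20} is the approximation of $I$ by non-symmetric diads. These arise from the position of maximal volume of one convex body in another, see \cite{GLMP04}. Below, $K^\circ$ is the polar of $K$, and $\bd\,K$ is its boundary.

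\begin{defn}\label{def:john}
A convex body $K$ in $\R^d$ is in \emph{John's position} in a convex body $L\supseteq K$ if there are points $u_i\in\bd\,K\cap\bd\,L$ and $v_i\in\bd\,K^\circ\cap\bd\,L^\circ$ with $\iprod{u_i}{v_i}=1$, and weights $\alpha_i>0$ of sum one, $i\in[m]$, such that
\begin{equation}\label{eq:john}
d\sum_{i=1}^m\alpha_iu_i\otimes v_i=I
\quad\text{and}\quad
\sum_{i=1}^m\alpha_iu_i=\sum_{i=1}^m\alpha_iv_i=0.
\end{equation}
\end{defn}

The stability theorem of \cite{INP20} also has a short proof, which yields a little more.

\begin{thm}\label{thm:stability}
Let $d\geq2$ and $B_2^d\subseteq K\subseteq rB_2^d$. Let $K$ be in John's position in $L$, with $u_i,v_i$ as in Definition~\ref{def:john}. Then for every $0<\varepsilon<1$ and every integer
\begin{equation}\label{eq:k}
k\geq200\,r^2\bigl(1+d(r^2-1)\bigr)\frac{d\ln d}{\varepsilon^2},
\end{equation}
there is a multi-subset $\sigma$ of $[m]$ of size $k$ such that
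\begin{equation}\label{eq:three}
\norm{\frac dk\sum_{i\in\sigma}u_i\otimes v_i-I}\leq\varepsilon,
\qquad
\left|\frac1k\sum_{i\in\sigma}u_i\right|\leq\frac{\varepsilon}{\sqrt d},
\qquad
\left|\frac1k\sum_{i\in\sigma}v_i\right|\leq\frac{\varepsilon}{\sqrt d}.
\end{equation}
\end{thm}

Thus $O(\varepsilon^{-2}d\ln d)$ contact pairs suffice whenever $r\leq1+1/d$. Theorem~1.7 of \cite{INP20} gives this conclusion for $r=1+1/d^2$. We do not revisit the lower bound for bodies far from the ball \cite[Theorem~1.8]{INP20}.

Section~\ref{sec:log} contains the proof of Theorem~\ref{thm:log}, which uses no outside result. In Section~\ref{sec:stability}, which is independent of it, we deduce Theorem~\ref{thm:stability} from Rudelson's inequality.

\section{Diagonal matrices and the logarithm -- Proof of Theorem~\ref{thm:log}}\label{sec:log}

Let $t$ be the positive integer with $4^{t-1}\leq d<4^t$. Taking complements shows that at most half of the subsets of $[2t-1]$ have exactly $t$ elements, so there are at most $4^{t-1}\leq d$ such subsets. List all of them as $S_1,\ldots,S_d$, with repetitions if necessary. Set $n=2t$, and for $i\in[2t]$, let $Q_i$ be the diagonal matrix with
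\[
(Q_i)_{jj}=
\begin{cases}
1+\gamma,&\text{if } i\in S_j,\\
1-\varepsilon,&\text{if } i\notin S_j,
\end{cases}
\qquad j\in[d].
\]
These matrices are positive definite, and their norm is at most $1+\gamma$. Since each $S_j$ is a $t$-element subset of $[2t-1]$, we have
\[
Q_{2t}=(1-\varepsilon)I
\quad\text{and}\quad
\frac{1}{2t-1}\sum_{i=1}^{2t-1}Q_i=\left(1+\frac{t\gamma-(t-1)\varepsilon}{2t-1}\right)I.
\]
The first multiple of $I$ has coefficient less than one, and the second has coefficient greater than one. Hence $I\in\conv\{Q_1,\ldots,Q_{2t}\}$.

Now let $\sigma$ be a non-empty multi-subset of $[2t]$ with
\[
|\sigma|\leq\frac{\gamma\log_2d}{4\varepsilon}\leq\frac{\gamma t}{2\varepsilon}.
\]
Denote by $k_j$ the number of elements of $\sigma$, with multiplicity, that belong to $S_j$. The $j$-th diagonal entry of $D=\frac{1}{|\sigma|}\sum_{i\in\sigma}Q_i-I$ is
\[
D_{jj}=(\gamma+\varepsilon)\frac{k_j}{|\sigma|}-\varepsilon.
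\]
Among the elements of $[2t-1]$, there are either $t$ that are absent from $\sigma$, or $t$ that are present in $\sigma$. These $t$ elements form one of the sets $S_j$. In the first case, $k_j=0$, and $D_{jj}=-\varepsilon$. In the second case, $k_j\geq t$, and $D_{jj}\geq\gamma t/|\sigma|-\varepsilon\geq\varepsilon$. In both cases, $\norm{D}\geq|D_{jj}|\geq\varepsilon$, which proves Theorem~\ref{thm:log}.\qed

\section{Non-symmetric diads as blocks -- Proof of Theorem~\ref{thm:stability}}\label{sec:stability}

We use Rudelson's inequality \cite{Ru99} for symmetric diads, with the constants given in \cite[Section~1.6.3]{Tr15}.

\begin{thm}[Rudelson's inequality]\label{thm:rudelson}
Let $y_1,\ldots,y_k$ be independent copies of a random vector $y$ in $\R^N$ with $|y|^2\leq M$ almost surely, and let $A=\EE\,y\otimes y$. Then
\[
\EE\norm{\frac1k\sum_{\ell=1}^ky_\ell\otimes y_\ell-A}
\leq\sqrt{\frac{2M\norm{A}\ln(2N)}{k}}+\frac{2M\ln(2N)}{3k}.
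\]
\end{thm}

In \cite{Tr15}, the vector $y$ has mean zero. This is no restriction, as multiplying $y$ by an independent random sign does not change $y\otimes y$.

The three quantities in \eqref{eq:three} will be read off from one symmetric matrix. Set
\[
z_i=\bigl(\sqrt d\,u_i,\sqrt d\,v_i,1\bigr)\in\R^{2d+1},
\qquad
A=\sum_{i=1}^m\alpha_iz_i\otimes z_i,
\qquad
a=1+d(r^2-1).
\]
Appending a constant coordinate to keep track of the centroids is a standard device, also used in \cite{INP20}. Placing $u_i$ and $v_i$ in the same vector makes the non-symmetric concentration estimate of that paper unnecessary.

Since $K\subseteq rB_2^d$ and $K^\circ\subseteq B_2^d$, we have $|u_i|\leq r$ and $|v_i|\leq1$. Together with $\iprod{u_i}{v_i}=1$, this gives
\[
|z_i|^2\leq3dr^2
\quad\text{and}\quad
|u_i-v_i|^2\leq r^2-1.
\]
By \eqref{eq:john}, for every $x\in\R^d$,
\[
d\sum_{i=1}^m\alpha_i\left(\iprod{u_i}{x}^2+\iprod{v_i}{x}^2\right)
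=2|x|^2+d\sum_{i=1}^m\alpha_i\iprod{u_i-v_i}{x}^2
\leq2a|x|^2.
\]
Hence, for every $w=(x,x',s)\in\R^d\times\R^d\times\R$,
\[
\iprod{Aw}{w}
=\sum_{i=1}^m\alpha_i\left(\sqrt d\iprod{u_i}{x}+\sqrt d\iprod{v_i}{x'}+s\right)^2
\leq3\left(2a|x|^2+2a|x'|^2+s^2\right)\leq6a|w|^2.
\]
As $A$ is positive semi-definite, $\norm{A}\leq6a$.

Apply Theorem~\ref{thm:rudelson} to the random vector that equals $z_i$ with probability $\alpha_i$, taking $M=3dr^2$ and $N=2d+1$. Since $d\geq2$, we have $\ln(2N)\leq4\ln d$. By \eqref{eq:k}, there is therefore a multi-subset $\sigma$ of $[m]$ of size $k$ for which
\[
\norm{\frac1k\sum_{i\in\sigma}z_i\otimes z_i-A}
\leq\sqrt{\frac{144\,r^2a\,d\ln d}{k}}+\frac{8r^2d\ln d}{k}
\leq\frac{12\varepsilon}{\sqrt{200}}+\frac{8\varepsilon^2}{200}<\varepsilon.
\]
The matrix $z_i\otimes z_i$ contains $d\,u_i\otimes v_i$, $\sqrt d\,u_i$ and $\sqrt d\,v_i$ as off-diagonal blocks. By \eqref{eq:john}, the corresponding blocks of $A$ are $I$, $0$ and $0$. The norm of a block is at most the norm of the whole matrix, so all three inequalities in \eqref{eq:three} hold. This proves Theorem~\ref{thm:stability}.\qed

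\end{document}
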